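# CVaR is optimal: the polynomial-time approximability of Wasserstein chance constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an arbitrarily small error in the exponent, how conservative a tractable approximation of a Wasserstein chance constraint must be. Scale the data to have diameter at most one, and let $\theta$ be the Wasserstein radius. Suppose some decision within a given budget has worst-case violation probability at most $\theta^a$. For $1/2<a<1$, the conditional value-at-risk (CVaR) approximation finds a decision within budget with violation probability $O(\theta^{2a-1})$. We prove that achieving $\theta^{2a-1+\delta}$ is NP-hard for every $\delta>0$. For $a<1/2$, even achieving $1-\delta$ is NP-hard. The same instances show that the Bonferroni approximation and scenario discarding have optimal exponents. The proof rests on a new gap theorem for approximately sparse solutions of linear programs. That theorem also gives the optimal hardness factor $(1/\gamma)^{1-\delta}$ for proper agnostic learning of halfspaces with margin $\gamma$.

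## 1. Introduction

### 1.1 The problem

We use the setting of Chen, Kuhn and Wiesemann [3]. A decision $x$ lies in a polytope $X\subset\mathbb R^L$ and has cost $c^\top x$. It is safe for an outcome $\xi\in\mathbb R^K$ if $\xi\in S(x)$. There are two models.

- **(I) Individual constraint:** $S(x)=\{\xi:(P\xi+a)^\top x<b^\top\xi+b_0\}$, where $P^\top x\ne b$ on $X$.
- **(J) Joint constraint:** $S(x)=\{\xi:a_j^\top x<b_j^\top\xi+b_{j0}\ \text{for all } j\in[M]\}$, where every $b_j\neq0$.

We are given samples $\xi_1,\dots,\xi_N$, with empirical distribution $\hat{\mathbb P}$ and diameter at most $\Delta$ in a norm $\|\cdot\|$. The *risk* of $x$ is
$$R_\theta(x)=\sup\{\mathbb P[\xi\notin S(x)]:\ d_W(\mathbb P,\hat{\mathbb P})\le\theta\},$$
where $d_W$ is the type-1 Wasserstein distance. In particular, $R_0(x)\le R_\theta(x)$ is the fraction of unsafe samples. The chance constrained program minimizes cost subject to $R_\theta(x)\le\varepsilon$, for given $\theta>0$ and $\varepsilon\in(0,1)$.

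Suppose we are given a budget such that some decision within it has risk at most $\varepsilon$. An algorithm has **risk ratio** $\alpha$ if it always returns a decision within the budget with risk at most $\alpha\varepsilon$. Used as a safe approximation at level $\varepsilon$, such an algorithm competes with the true optimum at level $\varepsilon/\alpha$. We ask for the best risk ratio achievable in polynomial time.

### 1.2 Previous work

**Approximations.** Nemirovski and Shapiro [14] showed that CVaR is the best approximation obtainable from a convex bound on the indicator function. Chen, Kuhn and Wiesemann [3] proved a best-in-class property for Wasserstein balls. They also showed that the CVaR, Bonferroni and ALSO-X [10] approximations are incomparable, and that CVaR is exact when $\varepsilon\le1/N$. Recent refinements include [9, 17]. These results leave open whether another efficient method has a much better guarantee.

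**Hardness.** Exact solution is NP-hard [13, 18], although covering problems admit constant bicriteria approximations [18]. For minimizing the number of violated linear constraints, the classical bounds are hardness within $2^{\log^{1-\delta}N}$, unless NP has quasipolynomial-time algorithms, and an $(L+1)$-approximation [1, 2].

In 2026, Song [15] (see also [5]) proved NP-hardness within $n^{1-\delta}$ for the nearest codeword problem in binary codes of length $n$. Hair and Sahai [7] obtained that factor for minimum distance over every field. Results of this kind are the state of the art for dependence on the problem dimensions. However, they count nonzero coordinates, and real coordinates can be exponentially small. A bound on support size does not by itself give a polynomial lower bound in terms of a Wasserstein radius or a margin.

The closest results I know that account for a margin concern proper learning of halfspaces with margin $\gamma$. Diakonikolas, Kane and Manurangsi [4] proved hardness within $(1/\gamma)^{1/\operatorname{polyloglog}(1/\gamma)}$. Assuming the Sliding Scale Conjecture, they obtained $(1/\gamma)^c$ for some $c>0$. The Perceptron algorithm achieves a factor of order $1/\gamma$; see [4].

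### 1.3 Results

We first record the upper bounds, which are elementary. Put $\kappa=\varepsilon\Delta/\theta$.

**Proposition 1.** Each of the following risk ratios is achieved by solving polynomially many convex programs. These are linear programs for the $\ell_1$ and $\ell_\infty$ norms.

| Method | Risk ratio |
|---|---|
| CVaR | $\min\{1+\kappa/4,\ N\}$ |
| Bonferroni, in model (J) | $M$ |
| Scenario discarding | $L+2$ |

The main theorem matches all these bounds on a single family of instances. Theorems 2 and 3 hold for each of the models (I) and (J), and for every $\ell_\rho$ norm with $1\le\rho\le\infty$. All reductions are deterministic.

**Theorem 2.** Fix $\delta\in(0,1)$. Consider instances with $L=K=N$, $M\le N$, $\Delta=1$, $\theta=N^{-2}$ and costs in $[0,1]$. It is NP-hard to distinguish the following cases.

- **Yes:** some $x\in X$ has cost $0$ and $R_\theta(x)\le N^{-1+\delta}$.
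- **No:** every $x\in X$ of cost at most $1/2$ has $R_0(x)>1-\delta$.

Consequently, unless P = NP, no polynomial-time algorithm has risk ratio $\max\{\kappa,L,M,N\}^{1-\delta}$ for any fixed $\delta>0$.

Thus CVaR solves the problem exactly at $\varepsilon=1/N$. At $\varepsilon=N^{-1+\delta}$, it is NP-hard to find a comparably cheap decision that is safe on even a $\delta$ fraction of the samples.

The next theorem gives the whole trade-off in terms of the radius.

**Theorem 3.** Fix rational $a,\delta\in(0,1)$. Let $\Delta=1$ and $\theta<1$, and suppose some decision within budget has risk at most $\theta^a$.

1. If $a<1/2$, it is NP-hard to find a decision within budget with $R_0\le1-\delta$.
2. If $a\ge1/2$, CVaR finds one with $R_\theta\le\frac54\theta^{2a-1}$, and it is NP-hard to find one with $R_0\le\theta^{2a-1+\delta}$.

Both theorems follow from a statement about linear systems.

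**Theorem 4 (robust sparsity gap).** Fix $\delta\in(0,1)$. Given a system $Az=b$ in $d$ real variables, with coefficients in $\{0,\pm1\}$ and $b\ne0$, it is NP-hard to distinguish the following cases.

- **Yes:** there is a solution in $\{0,1\}^d$ with at most $d^\delta$ ones.
- **No:** every solution with all $z_j\ge-d^{-1-\delta}$ has at least $d^{1-\delta}$ coordinates satisfying $z_j\ge d^{-1-\delta}$.

The essential new feature is the magnitude threshold $d^{-1-\delta}$, which is nearly best possible. Indeed, in the Yes case linear programming finds a nonnegative solution of sum at most $d^\delta$. Fewer than $d^{1-\delta}$ of its coordinates exceed $d^{-1+2\delta}$.

**Theorem 5.** Fix $\delta\in(0,1)$. Given labelled examples $(\xi,y)$ in the Euclidean unit ball, with $y=\pm1$, and inverse-polynomial numbers $\gamma,\beta>0$, it is NP-hard to distinguish the following cases.

- **Yes:** some unit vector $w$ has $y\langle w,\xi\rangle>\gamma$ on all but at most a $\beta$ fraction of the examples.
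- **No:** every affine halfspace misclassifies at least a $\beta(1/\gamma)^{1-\delta}$ fraction.

This removes the Sliding Scale Conjecture from the lower bound in [4] and gives the optimal exponent.

## 2. Upper bounds

Define the signed margin in the two models, respectively, by
$$s(x,\xi)=\frac{(b-P^\top x)^\top\xi+b_0-a^\top x}{\|b-P^\top x\|_*},\qquad s(x,\xi)=\min_j\frac{b_j^\top\xi+b_{j0}-a_j^\top x}{\|b_j\|_*}.$$
It is 1-Lipschitz in $\xi$, and positive exactly when $\xi\in S(x)$. Mass with margin at least $t>0$ must move a distance at least $t$ to become unsafe. Hence
$$R_\theta(x)\le\frac{\#\{i:s(x,\xi_i)<t\}}N+\frac\theta t.\tag{1}$$

For $u\in(0,1]$, let $\varphi(u)$ be the $\lceil uN\rceil$-th smallest sample margin of $x$. We use two facts from [3, Theorem 1 and Propositions 7 and 12]:

- $R_\theta(x)\le\varepsilon$ if and only if $\int_0^\varepsilon\varphi^+\ge\theta$.
- $x$ satisfies the convex worst-case CVaR constraint at level $\varepsilon$ if and only if $\int_0^\varepsilon\varphi\ge\theta$. In model (J), the rows are weighted proportionally to $1/\|b_j\|_*$.

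*Proof of Proposition 1.* Let $x^*$ be within budget with $R_\theta(x^*)\le\varepsilon$, and let $\varphi$ refer to $x^*$. A target risk of at least one is met by any decision within budget, so we consider only smaller targets.

*CVaR.* Let $\beta<\varepsilon$ be the length of $\{\varphi\le0\}$. Monotonicity gives $\varphi(\varepsilon)\ge\theta/(\varepsilon-\beta)$. Some sample has positive margin, so $\varphi\ge-\Delta$. For $\varepsilon'=\varepsilon+\varepsilon^2\Delta/(4\theta)$,
$$\int_0^{\varepsilon'}\varphi\ \ge\ \theta-\beta\Delta+\frac{(\varepsilon'-\varepsilon)\theta}{\varepsilon-\beta}\ \ge\ \theta,$$
because $\beta(\varepsilon-\beta)\le\varepsilon^2/4$. So $x^*$ satisfies the CVaR constraint at level $\varepsilon'=(1+\kappa/4)\varepsilon$, and every solution of that constraint has risk at most $\varepsilon'$. For the ratio $N$, we may assume $\varepsilon<1/N$. Then $\beta=0$, and $x^*$ satisfies the CVaR constraint at level $\varepsilon$.

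*Bonferroni.* The point $x^*$ satisfies each of the $M$ individual chance constraints at level $\varepsilon$. These are linear inequalities in $x$ [3, Section 3]. Any solution has risk at most $M\varepsilon$.

*Discarding.* We adapt the Helly argument of [1]. Let $X_i$ be the convex set of decisions within budget with $s(x,\xi_i)\ge\theta/\varepsilon$. By the first fact, $x^*$ lies outside fewer than $\varepsilon N$ of these sets. While the remaining sets have empty intersection, delete a minimal subfamily with empty intersection. It has at most $L+1$ members by Helly's theorem, and one of them excludes $x^*$. So at most $(L+1)\varepsilon N$ sets are deleted. By (1), a point in all the remaining sets has risk at most $(L+2)\varepsilon$. ∎

## 3. Proof of the robust sparsity gap

Notation in this section is local to it.

We start from an NP-hard problem whose dynamic program has exponentially many states. We hash the states in polynomially many ways and ask for a unit flow through each hashed program. One hashed flow can exploit collisions. We show that compatible flows that are all approximately sparse cannot do so, because their true states can be decoded step by step.

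Two devices give the required bounds. First, we tie two hashes together through their *sum*, since a table indexed by both hash values would square the dimension. Second, we bound the decoding errors of one hash using an independent hash, so that errors add across the steps instead of multiplying.

Tables indexed by a seed and a hash value also appear in [15], with a different, algebraic analysis. Dispersers were used to obtain polynomial gaps by Umans [16].

### 3.1 Parameters and the source problem

Fix an integer $r\ge9/\delta$. We reduce from three-dimensional matching [12] with three classes of size $n$. By padding, we may assume $n$ is large in terms of $r$. Put
$$m=r^2,\qquad q=n^{r+4},\qquad \eta=\frac{2n(m+1)}q.$$
Choose a prime $p$ with $q^r<p\le2q^r$, and put $\Lambda=p^{m-r-1}$. The integers $q,p,\Lambda$ are polynomial in $n$.

Let $V=\mathbb F_p^{2n}$. For $i\in[n]$, let $\mathcal A_i$ consist of the vectors $e_j+e_{n+k}$ for which $(i,j,k)$ is an allowed triple. We may assume every $\mathcal A_i$ is nonempty. Subtract the all-ones vector from each element of $\mathcal A_n$. Since $p>n$, a perfect matching exists if and only if
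$$a_1+\dots+a_n=0\quad\text{for some }a_i\in\mathcal A_i.\tag{2}$$
For a word $(a_1,\dots,a_n)\in\prod_i\mathcal A_i$, write $v_i=a_1+\dots+a_i$ and $v_0=0$.

Identify $V$ with the polynomials in $\mathbb F_p[Y]$ of degree less than $2n$. Let $\Sigma$, $W$ and $U$ be the subspaces of degree less than $r$, $m$ and $m+r$, respectively. Identify $(w,y)\in W\times\Sigma$ with $w+Y^my\in U$.

For $t\in\mathbb F_p$, define linear maps $C_t:V\to W$ and $\Phi_t:\Sigma\to W$ by
$$C_tv=v\bmod(Y-t)^m,\qquad \Phi_ty=C_t(Y^my).$$
Then $C_t(w,y)=w+\Phi_ty$.

### 3.2 Hashing and decoding

The first lemma is a form of the lossless condenser of Kalev and Ta-Shma [11], which builds on [6]. We include a proof along their lines.

**Lemma 6.** Let $S\subseteq V$ with $|S|\le q\Lambda$. There are maps $D_t:W\to S\cup\{0\}$ such that, for every $v\in S$ and uniform $t\in\mathbb F_p$,
$$\Pr_t[D_t(C_tv)\ne v]\le\eta.$$

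*Proof.* Put $h=q^{r-1}$. For large $n$,
$$p|S|\le qp^{m-r}\le2^mq^{r^3-r^2+1}<h^{m+1}.$$
By counting coefficients, there is a nonzero polynomial $Q(Y,Y_0,\dots,Y_{m-1})$, of degree less than $h$ in each variable, that vanishes at
$$(t,v(t),v'(t),\dots,v^{(m-1)}(t))\qquad\text{for all }t\in\mathbb F_p,\ v\in S.$$
For any polynomial $R$ with these degree bounds, write $R[v]=R(Y,v,v',\dots,v^{(m-1)})$. Its degree is less than $2n(m+1)h<\eta p<p$. Thus $Q[v]=0$ for all $v\in S$.

Set $Q_0=Q$. Obtain $Q_{l+1}$ by differentiating $Q_l$ with respect to the highest-indexed $Y_j$ occurring in it. Since $h<p$, these polynomials are nonzero, and the sequence ends with a polynomial in $Y$ alone.

For $v\in S$, let $l(v)$ be the least $l$ with $Q_{l+1}[v]\ne0$. Call $t$ *good for $v$* if $Q_{l(v)+1}[v](t)\neq0$. At most $\eta p$ values of $t$ are not good for $v$. It suffices to show that $C_t$ is injective on the elements of $S$ for which $t$ is good.

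Suppose $t$ is good for distinct $v,w\in S$, and $C_tv=C_tw$. Then $Q_k[v](t)=Q_k[w](t)$ for all $k$, so $l(v)=l(w)=:l$. Let $Y_j$ be the highest-indexed variable in $Q_l$.

The polynomial $u=w-v$ vanishes at $t$ to some exact order $e$, with $m\le e<2n\le p$. For $i\le j$, its derivative $u^{(i)}$ vanishes to exact order $e-i\ge1$. Taylor expansion gives
$$0=Q_l[w]-Q_l[v]\equiv Q_{l+1}[v]\,u^{(j)}\pmod{(Y-t)^{e-j+1}}.$$
The right side vanishes to exact order $e-j$, a contradiction. ∎

Split $C_sv$ into $r$ blocks by writing
$$C_sv=\sum_{j=1}^rY^{(j-1)r}f_{s,j}(v),$$
where each $f_{s,j}:V\to\Sigma$ is linear. Let $\mathcal F$ be the set of these maps. A *seed* is a tuple $\sigma=(s,t_1,\dots,t_r)\in\mathbb F_p^{r+1}$, and its hash is
$$g_\sigma=\sum_{j=1}^r\Phi_{t_j}f_{s,j}:V\to W.$$
Random seeds are always uniform.

**Lemma 7.** If $S\subseteq V$ and $|S|\le q\Lambda$, there are maps $D_\sigma:W\to V$ with
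$$\Pr_\sigma[D_\sigma(g_\sigma v)\ne v]\le(r+1)\eta\qquad\text{for every }v\in S.$$
Moreover, $\Pr_\sigma[g_\sigma v=0]\le2(r+1)\eta$ for every nonzero $v\in V$.

*Proof.* Let $g_{\sigma,j}$ be the sum of the first $j$ terms of $g_\sigma$. Then
$$g_{\sigma,j}v=C_{t_j}(g_{\sigma,j-1}v,\ f_{s,j}v).$$
The pair on the right does not depend on $t_j$, and it takes at most $q\Lambda$ values as $v$ ranges over $S$. So Lemma 6 recovers it from $g_{\sigma,j}v$, except with probability at most $\eta$.

Doing this for $j=r,\dots,1$ recovers all blocks of $C_sv$. One more application recovers $v$. A union bound proves the first claim. For the second, take $S=\{0,v\}$. ∎

### 3.3 The linear system

Let $\mathcal G_k$ be the set of linear maps $V\to W$ that are sums of at most $k$ terms $\Phi_tf$, with $t\in\mathbb F_p$ and $f\in\mathcal F$. Equal maps count as the same element, whatever the order of their terms.

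Let $\mathcal H$ consist of all maps in $\mathcal G_{2r}$ and all maps $(g,f):V\to U$ with $g\in\mathcal G_{2r-1}$ and $f\in\mathcal F$. Write $U_H$ for the codomain of $H\in\mathcal H$, which is $W$ or $U$.

For each $H\in\mathcal H$ and $i\in[n]$, introduce a *table* of real variables
$$z_i^H(u,a),\qquad (u,a)\in U_H\times\mathcal A_i.$$
Impose the following equations.

**(E1) Normalization.** Every table sums to one.

**(E2) Flow conservation.** For $i<n$ and $u\in U_H$,
$$\sum_{a\in\mathcal A_i}z_i^H(u-Ha,a)=\sum_{a\in\mathcal A_{i+1}}z_{i+1}^H(u,a).$$

**(E3) Compatibility.** For $H=(g,f)$ and all $i,t,w,a$,
$$z_i^g(w,a)=\sum_{y\in\Sigma}z_i^H((w,y),a),\qquad z_i^{g+\Phi_tf}(w,a)=\sum_{y\in\Sigma}z_i^H((w-\Phi_ty,y),a).$$

**(E4) Endpoints.** $z_1^H(u,a)=0$ if $u\neq0$, and $z_n^H(u,a)=0$ if $u+Ha\ne0$.

There are at most $n(rp+1)(rp^2+1)^{2r}\le p^{5r}$ tables. Each has between $p^m$ and $n^2p^{m+r}$ entries. So the number $d$ of variables satisfies $p^m\le d\le p^{m+7r}$, and the system can be built in polynomial time. Since $p^r\le d^{1/r}$ and $r\ge9/\delta$,
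$$p^{5r}\le d^\delta,\qquad \Lambda\ge d\,p^{-9r}\ge d^{1-\delta},\qquad \eta\ge2/p\ge2d^{-\delta}.\tag{3}$$

If (2) holds, let $z_i^H$ be the indicator of $(Hv_{i-1},a_i)$. This satisfies (E1)–(E4) and has one nonzero entry per table. This proves the Yes case.

### 3.4 Soundness

**Proposition 8.** Suppose nonnegative tables $x_i^H$ satisfy (E1)–(E3) and the following conditions.

1. In each first or last table, the entries forbidden by (E4) have total mass at most $\eta$.
2. Each table $x_i^H$ has a set $B_i^H$ of at most $\Lambda$ entries with total mass at least $1-\eta$.

Then (2) has a solution.

Fix such tables, and view them as probability distributions. For a distribution $\mu$ on words, put
$$e_H(\mu)=\max_{i\in[n]}\operatorname{TV}\big(\operatorname{Law}_\mu(Hv_{i-1},a_i),\ x_i^H\big),$$
where TV is total variation distance.

By (E2), the tables of any one $H$ glue into a Markov chain $u_0,a_1,u_1,\dots,a_n,u_n$ with
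$$(u_{i-1},a_i)\sim x_i^H,\qquad u_i=u_{i-1}+Ha_i.$$
Let $\mu_H$ be the law of its word. If $u_0=0$, then $u_i=Hv_i$ for all $i$. Therefore
$$e_H(\mu_H)\le\eta.\tag{4}$$

The next lemma removes one term from a hash.

**Lemma 9.** For each $H=(g,f)\in\mathcal H$ there are numbers $\lambda(H,t)\ge0$ with $\mathbb E_t\lambda(H,t)\le2n\eta$ such that, for every $t$ and every $\mu$,
$$e_g(\mu)\le n\big(e_{g+\Phi_tf}(\mu)+\lambda(H,t)\big).$$

*Proof.* Consider the Markov chain of $H$. For $1\le i<n$, apply Lemma 6 to the set of first coordinates of $B_{i+1}^H$, obtaining decoders $D_{i,t}$. Let $D_{0,t}$ be identically zero. Define
$$\lambda(H,t)=\Pr[\,D_{i,t}(C_tu_i)\ne u_i\text{ for some }0\le i<n\,].$$
The chain does not depend on $t$. Conditions 1 and 2 and Lemma 6 therefore give $\mathbb E_t\lambda(H,t)\le2n\eta$.

Fix $t$ and $\mu$. Write $G=C_tH=g+\Phi_tf$, $\lambda=\lambda(H,t)$ and $e=e_G(\mu)$. By (E3), $(C_tu_{i-1},a_i)$ has law $x_i^G$.

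For $1\le i<n$, call $(w,a)$ *irregular at step $i$* if
$$D_{i,t}(w+Ga)\ne D_{i-1,t}(w)+Ha.$$
Irregular pairs have $x_i^G$-mass at most $\lambda$. Under $\mu$, the pair $(Gv_{i-1},a_i)$ is thus irregular with probability at most $\lambda+e$. If no step is irregular, induction gives $D_{i,t}(Gv_i)=Hv_i$ for all $0\le i<n$. These identities therefore hold except with probability at most $(n-1)(\lambda+e)$.

The law of $(D_{i-1,t}(Gv_{i-1}),a_i)$ under $\mu$ is within $e$ of the law of $(D_{i-1,t}(C_tu_{i-1}),a_i)$ under the chain. The latter is within $\lambda$ of $x_i^H$. Hence $e_H(\mu)\le n(\lambda+e)$.

Finally, $e_g(\mu)\le e_H(\mu)$ by the first equation of (E3). ∎

*Proof of Proposition 8.* Choose independent seeds $\sigma,\sigma'$. Then draw a word from $\mu=\mu_{g_\sigma+g_{\sigma'}}$. This experiment is symmetric in the two seeds. We show that $v_n=0$ with positive probability.

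**Step 1: the word approximately follows both flows.** Write $\sigma'=(s',t_1',\dots,t_r')$ and
$$G_j=g_\sigma+\sum_{l\le j}\Phi_{t'_l}f_{s',l}.$$
Apply Lemma 9 with $H=(G_{j-1},f_{s',j})$ and $t=t'_j$. Since $t'_j$ is independent of this $H$,
$$\mathbb E\,e_{G_{j-1}}(\mu)\le n\big(\mathbb E\,e_{G_j}(\mu)+2n\eta\big).$$
The lemma holds for every $\mu$, so it does not matter that $\mu$ depends on $t_j'$. Starting from (4) at $j=r$, we obtain
$$\mathbb E\,e_{g_\sigma}(\mu)\le\zeta:=(2r+1)n^{r+1}\eta.$$
Note that $\zeta=O_r(n^{-2})$ and $\zeta\ge(2r+4)\eta$.

It follows that, for any sets $Z_{\sigma,\sigma'}\subseteq W\times\mathcal A_i$,
$$\Pr[(g_\sigma v_{i-1},a_i)\in Z_{\sigma,\sigma'}]\le\zeta+\mathbb E\,x_i^{g_\sigma}(Z_{\sigma,\sigma'}).\tag{5}$$
By symmetry, the same holds with $g_{\sigma'}$ in place of $g_\sigma$.

**Step 2: decoding the true partial sums.** We construct maps $D_{i,\sigma}:W\to V$, each depending on only one seed. Let $E_i$ be the event
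$$D_{i,\sigma}(g_\sigma v_i)=v_i=D_{i,\sigma'}(g_{\sigma'}v_i).$$
Take $D_{0,\sigma}=0$, so that $E_0$ always holds.

Given the maps for $i-1$, define
$$\psi_\sigma(w,a)=D_{i-1,\sigma}(w)+a,\qquad T_\sigma=\psi_\sigma(B_i^{g_\sigma}),$$
$$S=\{v\in V:\Pr_\sigma[v\in T_\sigma]\ge1/q\}.$$
Since $|T_\sigma|\le\Lambda$, we have $|S|\le q\Lambda$. Let $D_{i,\sigma}$ be the decoders from Lemma 7 for $S$. Put
$$\mathrm{Bad}_\sigma=\{v\in T_\sigma:D_{i,\sigma}(g_\sigma v)\ne v\}.$$
For every fixed $v\in V$,
$$\Pr_\sigma[v\in\mathrm{Bad}_\sigma]\le(r+1)\eta.\tag{6}$$
For $v\in S$ this is Lemma 7. For $v\notin S$ the probability is less than $1/q\le\eta$.

On $E_{i-1}$, the next partial sum has two descriptions:
$$v_i=\psi_\sigma(g_\sigma v_{i-1},a_i)=\psi_{\sigma'}(g_{\sigma'}v_{i-1},a_i).$$
So if $E_{i-1}$ holds but $D_{i,\sigma}(g_\sigma v_i)\neq v_i$, one of the following events occurs.

- $(g_\sigma v_{i-1},a_i)\notin B_i^{g_\sigma}$. By (5), this has probability at most $\zeta+\eta$.
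- $\psi_{\sigma'}(g_{\sigma'}v_{i-1},a_i)\in\mathrm{Bad}_\sigma$. By (5), at a cost of $\zeta$ we may replace the argument of $\psi_{\sigma'}$ by a fresh draw from $x_i^{g_{\sigma'}}$. The resulting vector is independent of $\sigma$. By (6), the probability is at most $\zeta+(r+1)\eta$.

The same bounds hold with the seeds exchanged. Hence
$$\Pr[E_{i-1}\setminus E_i]\le4\zeta+(2r+4)\eta\le5\zeta,$$
and $E_n$ fails with probability at most $5n\zeta$.

**Step 3: the endpoint.** By (5) and condition 1, each of $g_\sigma v_n$ and $g_{\sigma'}v_n$ is nonzero with probability at most $\zeta+\eta$.

If both vanish and $E_n$ holds, then $v_n=D_{n,\sigma'}(0)$, and $g_\sigma$ maps this vector to zero. The vector $D_{n,\sigma'}(0)$ is independent of $\sigma$. By Lemma 7, the probability that it is nonzero and mapped to zero by $g_\sigma$ is at most $2(r+1)\eta$. Altogether,
$$\Pr[v_n\ne0]\le5n\zeta+2(\zeta+\eta)+2(r+1)\eta\le(5n+3)\zeta<1$$
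for large $n$. So some word satisfies (2). ∎

### 3.5 The No case of Theorem 4

Put $\tau=d^{-1-\delta}$. Suppose $z$ solves (E1)–(E4), all its coordinates are at least $-\tau$, and fewer than $d^{1-\delta}$ are at least $\tau$. We must show that a perfect matching exists.

Let $z^\circ$ make every table uniform. It satisfies (E1)–(E3), and all its entries are at least $1/d$. Therefore
$$x=\frac{z+\tau d\,z^\circ}{1+\tau d}$$
is nonnegative and satisfies (E1)–(E3).

In each table, the entries forbidden by (E4) have $x$-mass at most $\tau d$. The entries with $z_j<\tau$ have $x$-mass at most $2\tau d$, and there are fewer than $d^{1-\delta}$ other entries. By (3), $2\tau d\le\eta$ and $d^{1-\delta}\le\Lambda$. Proposition 8 applies, which completes the proof of Theorem 4. ∎

## 4. Hardness of chance constraints

*Proof of Theorem 2.* Fix an even integer $k\ge21/\delta$. Take a system $Az=b$ from Theorem 4 with parameter $1/k$. Put
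$$\nu=\lceil(d+1)^{1/k}\rceil,\qquad N=\nu^k,\qquad\tau=\frac1{2N\nu}.$$
For large $d$, we have $d<N\le2d$. In the Yes case there is a binary solution with at most $\nu$ ones. In the No case every nonnegative solution has at least $N/(2\nu)$ coordinates of size at least $2\tau$.

**An expander.** Since $N$ is a square, there is an explicit 8-regular multigraph on $[N]$ whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ [8, Theorem 8.2]. Take its least power whose normalized eigenvalue bound is at most $1/\nu$. Its degree satisfies $D\le8\nu^{17}\le\nu^{18}$.

By the expander mixing lemma [8], any sets $I,J$ with no edges between them satisfy
$$|I|\,|J|\le N^2/\nu^2.\tag{7}$$
Let $T_i$ be the set of neighbours of $i$ that lie in $[d]$.

**The instance.** Define
$$X=\{x\in[0,1]^N:\ A(x_1,\dots,x_d)^\top=(1-x_N)b\}.$$
The cost is $x_N$, and the radius is $\theta=N^{-2}$. The samples are $\xi_i=\mathbf 1_{T_i}/(2D)$ for $i\in[N]$. Their $\ell_1$ norms are at most $1/2$, so their diameter is at most one in every $\ell_\rho$ norm. The safety sets are
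$$\text{(I)}\quad \xi^\top x<\frac{\tau}{2D},\qquad\qquad\text{(J)}\quad \xi_j+\frac{x_j}{2D}<\frac{1+\tau}{2D}\quad\text{for all }j\in[N].$$
Since $b\ne0$, we have $0\notin X$, as model (I) requires.

**Yes case.** Extend the binary solution by zeros to obtain $x\in X$ of cost zero. At most $\nu D\le\nu^{19}$ of the sets $T_i$ meet its support. Since $\|x\|_*\le\|x\|_1\le\nu$, every other sample has margin at least
$$\frac{\tau}{2D\nu}\ge\frac1{4N\nu^{20}}$$
in both models. By (1),
$$R_\theta(x)\le\frac{\nu^{19}}N+4N\nu^{20}\theta\le\frac{\nu^{21}}N\le N^{-1+\delta}.\tag{8}$$
In both the Yes and No cases, the decision $e_N$ has cost one and satisfies the same bound. So the program is always feasible.

**No case.** Let $x\in X$ have $x_N\le1/2$. Then $(x_1,\dots,x_d)/(1-x_N)$ is a nonnegative solution of $Az=b$. Hence $J=\{j\le d:x_j\ge\tau\}$ has at least $N/(2\nu)$ elements.

In both models, sample $i$ is unsafe whenever $T_i$ meets $J$. By (7), at most $2N/\nu$ samples are safe. Thus $R_0(x)\ge1-2/\nu>1-\delta$.

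**The risk ratio.** Use this gap with $\delta/3$ in place of $\delta$ and budget zero. Let $\varepsilon$ be a rational number between $N^{-1+\delta/3}$ and twice that value. Then $\kappa=O(N^{1+\delta/3})$. On Yes instances, an algorithm with the stated ratio would return a decision of cost zero and risk $O(N^{-\delta/3})$. Checking its cost and counting its unsafe samples would distinguish the two cases. ∎

*Proof of Theorem 3.* Part 1 follows from Theorem 2 with parameter $\min\{\delta,1-2a\}$, since $\theta^a=N^{-2a}$. The upper bound in part 2 follows from Proposition 1, which gives risk at most $\theta^a+\theta^{2a-1}/4$.

For the lower bound, put
$$\beta=\frac{2a-1+\delta}{1-a}>0,\qquad\Gamma=\lceil N^\beta\rceil.$$
Add $(\Gamma-1)N$ copies of the zero sample to the instance above. Use budget zero and radius $\theta=1/(N^2\Gamma)$.

In the Yes case, the new samples satisfy the same margin bound, so both terms in (8) are divided by $\Gamma$. Since $\Gamma^{1-a}\ge N^{2a-1+\delta}$,
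$$R_\theta(x)\le N^{-1+\delta}/\Gamma\le\theta^a.$$
In the No case, every decision within budget has
$$R_0(x)>\frac{1-\delta}\Gamma\ge\frac{1-\delta}2N^{-\beta}.$$
For large $N$, this exceeds $\theta^{2a-1+\delta}$, because
$$\theta^{2a-1+\delta}\le N^{-(2+\beta)(2a-1+\delta)}=N^{-\beta(1+\delta)}.\qquad∎$$

Repeating all samples equally often leaves the risk unchanged. Theorem 3 therefore also holds under the restriction $\theta\ge N^{-c}$, for any fixed $c>0$. The hardness does not require the radius to shrink quickly with the sample size.

## 5. Halfspaces with a margin

*Proof of Theorem 5.* Apply Theorem 4 with a rational parameter $0<\delta_0\le\delta/5$. Put $k=\lceil d^{\delta_0}\rceil$ and $\tau=1/\lceil d^{1+\delta_0}\rceil$. The No statement remains true with the smaller threshold $\tau$ in place of $d^{-1-\delta_0}$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^{d+1}$ onto $\{(z_0,z):Az=z_0b\}$. It is rational and computable in polynomial time. Form a list containing, for each $j\in[d]$,

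- $d$ copies of $\frac12\Pi(\tau e_0+e_j)$;
- one copy of $\frac12\Pi(\tau e_0-e_j)$.

Each listed vector $\xi$ has norm at most one and gives two examples, $(\xi,+1)$ and $(-\xi,-1)$. Set $\gamma=\tau/(4k)$ and $\beta=k/(d(d+1))$.

In the Yes case, normalize $(1,z)$ to a unit vector $w$. All but at most $k$ listed vectors satisfy $\langle w,\xi\rangle\ge\tau/(2\sqrt{k+1})>\gamma$.

In the No case, consider an affine halfspace with normal $w$. It misclassifies one of the two examples from each listed $\xi$ with $\langle w,\xi\rangle\le0$. Write $\Pi w=(z_0,z)$. There are three cases.

- If $z_0\le0$, then for every $j$ one of $\tau z_0\pm z_j$ is nonpositive. This gives at least $d$ such vectors.
- If $z_0>0$ and some $z_j<-\tau z_0$, the copies for that $j$ give $d$ such vectors.
- Otherwise, Theorem 4 applies to $z/z_0$ and gives at least $d^{1-\delta_0}$ such vectors.

The error rate is therefore at least $\beta\,d^{1-\delta_0}/(2k)\ge\beta\,d^{1-2\delta_0}/4$. Since $1/\gamma\le16d^{1+2\delta_0}$, this is at least $\beta(1/\gamma)^{1-\delta}$ for large $d$. ∎

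## 6. Scope

These are worst-case results, and they determine exponents rather than lower-order factors. Theorems 2 and 3 allow a general polytope $X$, as [3] does. Structured problems can have better guarantees [18], and refinements of CVaR can help on particular instances. For the general problem, no polynomial-time method improves on the exponent achieved by CVaR unless P = NP.
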